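\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\OPT}{\operatorname{opt}}

\title{When Cluster Deletion is as Hard to Approximate as Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao and Xu showed that Cluster Deletion inherits the factor-$(2-\epsilon)$ hardness of Vertex Cover. We determine exactly which finite sets of induced subgraphs can be forbidden without destroying this hardness. It survives if none of them is the complement of a forest, and in every other case there is a better-than-$2$ approximation. The algorithm rests on two results of independent interest: a converse to the reduction of Cao and Xu, and a better-than-$2$ approximation for Vertex Cover on graphs that exclude any fixed induced forest. The converse also gives a $(2-\Omega(1/\sqrt{\log n}))$-approximation for Cluster Deletion on all graphs.

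For bounded degree and bounded clique number, where the reduction of Cao and Xu does not apply, we prove hardness within $5/4-\epsilon$ and improve the approximation ratio from $1.92$ to $3/2$.
\end{abstract}

\section{Introduction}

In the \emph{Cluster Deletion} problem, we partition the vertices of a graph into cliques, called \emph{clusters}, and pay for every edge between two clusters. Charikar et al.~\cite{cgw} gave a $4$-approximation. The ratio was lowered to $3$ by van Zuylen and Williamson~\cite{zw}, and to $2$ by Veldt et al.~\cite{vgw}.

For a long time, the best lower bound was $881/880$~\cite{dessmark}. Cao and Xu~\cite{cx} then reduced Vertex Cover to Cluster Deletion by complementing the graph and adding many universal vertices. They concluded that a ratio of $\sqrt2-\epsilon$ is NP-hard to achieve, and that so is $2-\epsilon$ under the Unique Games Conjecture (UGC). The reduction was found independently by Azizeddin et al.~\cite{akv} and by Adriaens~\cite{adriaens}.

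Two subsequent preprints of OpenAI present proofs of the UGC~\cite{ugt} and of the NP-hardness of approximating Vertex Cover within $2-\epsilon$~\cite{vc2}. Our NP-hardness statements use these two results as black boxes. Without them, the same statements hold under the UGC, by~\cite{kr}. Our reductions and algorithms depend on neither.

The constant $2$ cannot be raised, so a stronger form of the theorem of Cao and Xu has to restrict the input or let $\epsilon$ vary with it. Restrictions do matter: they obtained a $1.92$-approximation when a fixed complete graph is forbidden~\cite[Theorem~1.4]{cx}. Our main result settles every restriction given by finitely many forbidden induced subgraphs. A graph is \emph{$\mathcal H$-free} if none of its induced subgraphs is isomorphic to a member of~$\mathcal H$.

\begin{theorem}\label{thm:main}
Let $\mathcal H$ be a finite set of graphs.
\begin{enumerate}[(i)]
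\item If no member of $\mathcal H$ is the complement of a forest, then for every fixed $\epsilon>0$, Cluster Deletion on $\mathcal H$-free graphs is NP-hard to approximate within $2-\epsilon$.
\item Otherwise, Cluster Deletion on $\mathcal H$-free graphs has a deterministic polynomial-time $(2-\delta)$-approximation for some $\delta=\delta(\mathcal H)>0$.
\end{enumerate}
\end{theorem}

The known factor-$2$ hardness is the case $\mathcal H=\emptyset$. Part~(i) is the easier half. It follows by making the Vertex Cover instance locally acyclic before applying the reduction of~\cite{cx}.

\begin{theorem}\label{thm:girth}
Let $g\ge3$, $c\ge1$, and $\epsilon>0$ be constants. A polynomial-time $c$-approximation for Cluster Deletion on complements of graphs of girth greater than $g$ yields a polynomial-time $(c+\epsilon)$-approximation for Vertex Cover on all graphs.
\end{theorem}

Part~(ii) takes two steps. The first is a reduction in the opposite direction. It shows that Vertex Cover in the complement is the only obstacle to beating the factor~$2$.

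\begin{theorem}\label{thm:converse}
Suppose that we are given a graph $G$, a rational $\epsilon\in(0,1]$, and an oracle that returns a $(2-\epsilon)$-approximate vertex cover of any induced subgraph of the complement of $G$. Then a $(2-\epsilon/10^4)$-approximate solution to Cluster Deletion on $G$ can be found in polynomial time.
\end{theorem}

The second step is to supply the oracle.

\begin{theorem}\label{thm:forest}
For every forest $T$, there is $\delta>0$ such that Vertex Cover on $T$-free graphs has a deterministic polynomial-time $(2-\delta)$-approximation.
\end{theorem}

The usual route to such a result is to remove triangles and then find an independent set of linear size. For $T$-free graphs, even the existence of this set is a weak form of the Gy\'arf\'as--Sumner conjecture, and the general bounds we know of lose a factor that grows with the number of vertices~\cite{nss,bb}. We avoid the conjecture. A linear independent set is needed only when semidefinite programming certifies that the graph is nearly bipartite, and in that case we find one directly.

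Since $\epsilon$ need not be constant in Theorem~\ref{thm:converse}, we also learn about the lower-order term of the ratio.

\begin{corollary}\label{cor:second}
Cluster Deletion has a randomized polynomial-time $(2-\Omega(1/\sqrt{\log n}))$-approximation on $n$-vertex graphs. On graphs in which every vertex has at most $\Delta$ non-neighbors, the best ratio achievable in randomized polynomial time is $2-\Theta(\log\log\Delta/\log\Delta)$ for large constant $\Delta$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}

Finally, we turn to sparse graphs, about which a reduction that adds universal vertices says nothing. Here we need a different reduction, and our two bounds do not meet.

\begin{theorem}\label{thm:sparse}
\leavevmode
\begin{enumerate}[(i)]
\item For every $\epsilon>0$, there is a constant $\Delta$ such that Cluster Deletion is NP-hard to approximate within $5/4-\epsilon$ on graphs of maximum degree at most $\Delta$.
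\item Cluster Deletion has a polynomial-time $3/2$-approximation on graphs of bounded clique number.
\end{enumerate}
\end{theorem}

\section{The Reduction from Vertex Cover}

Graphs are finite and simple unless stated otherwise. We write $\overline G$ for the complement of $G$, and $N[v]$ for the closed neighborhood of $v$. The set of edges with exactly one end in $S$ is $\partial S$. The optimal cost of Cluster Deletion on $G$ is $\OPT(G)$, and the vertex cover number of $F$ is $\tau(F)$. The graph $G\vee K_t$ arises from $G$ by adding $t$ universal vertices. We use the reduction of Cao and Xu in the following form.

\begin{proposition}[{\cite[Proposition~2.1 and Lemma~2.3]{cx}}]\label{prop:cx}
Let $F$ be a graph on $n$ vertices. Then $\OPT(\overline F\vee K_t)\le t\,\tau(F)+n^2$. A solution of cost $s$ for $\overline F\vee K_t$ can be turned, in polynomial time, into a vertex cover of $F$ of size at most $s/t$.
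\end{proposition}

The complement of $\overline F\vee K_t$ is $F$ plus isolated vertices, so it suffices to remove the short cycles of~$F$. Replacing vertices by blocks and edges by sparse expanders is a standard way to do this; see Kun~\cite{kun} for a general deterministic construction. We include a short proof of the version we need.

\begin{lemma}\label{lem:girth}
Fix $g\ge3$ and $0<\eta<1/2$. Given a graph $F$, one can compute in polynomial time an integer $M$ and a graph $F'$ of girth greater than $g$ with $\tau(F')\le M\tau(F)$. Any vertex cover $C'$ of $F'$ yields, in polynomial time, a vertex cover of $F$ of size at most $|C'|/((1-2\eta)M)$.
\end{lemma}

\begin{proof}
Let $n=|V(F)|$. Take a bipartite Ramanujan graph $X$ of Lubotzky et al.~\cite{lps}, of constant degree $d>4/\eta^2$ and girth greater than $g$, with $M$ vertices on each side. We choose $M$ polynomial in $n$ with $\eta M\ge(n+d)^{3g+1}$. By the expander mixing lemma~\cite{hlw}, any two sets of at least $\eta M$ vertices on opposite sides of $X$ are joined by an edge.

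We build an auxiliary graph $J$. It starts with a block $B_v$ of $M$ isolated vertices for each $v\in V(F)$, and a copy $X_{uv}$ of $X$ for each $uv\in E(F)$. One side of $X_{uv}$ is assigned to $u$ and the other to $v$. Process the sides one at a time. While a side assigned to $v$ has more than $\eta M$ unattached vertices, take one of them, $w$. \emph{Attach} it, by a new edge, to a vertex of $B_v$ that has not been used for this side and whose distance from $w$ in $J$ exceeds $3g$. Such a vertex exists: more than $\eta M$ are unused, and $J$ has maximum degree at most $n+d$. Thus every cycle of $J$ through an attachment edge is longer than $3g$.

The graph $F'$ has vertex set $\bigcup_vB_v$. Two vertices are adjacent if they are attached to the two ends of an edge of some copy of $X$. A cycle of $F'$ of length $\ell$ comes either from a cycle of length $\ell$ in one copy, or from a cycle of length at most $3\ell$ in $J$ through an attachment edge. Hence $\ell>g$.

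The blocks of a vertex cover of $F$ cover $F'$, so $\tau(F')\le M\tau(F)$. Conversely, let
\[
C=\{v: |B_v\setminus C'|<2\eta M\}.
\]
Then $|C'|\ge(1-2\eta)M|C|$. If an edge $uv$ had no end in $C$, then each of $B_u\setminus C'$ and $B_v\setminus C'$ would contain at least $\eta M$ vertices attached to $X_{uv}$, and $C'$ would miss an edge of $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth} and Theorem~\ref{thm:main}(i)]
Let $F$ have at least one edge. Compute $F'$ by Lemma~\ref{lem:girth}, and run the assumed algorithm on $\overline{F'}\vee K_t$, where $t=\lceil|V(F')|^2/\eta\rceil$. Proposition~\ref{prop:cx} gives a vertex cover of $F'$ of size at most $c(M\tau(F)+\eta)$. We obtain a vertex cover of $F$ of size at most $c\,\frac{1+\eta}{1-2\eta}\,\tau(F)$. Taking $\eta$ small proves Theorem~\ref{thm:girth}.

Now let $g\ge3$ be at least the order of every member of $\mathcal H$. If $\overline G$ has girth greater than $g$, then every induced subgraph of $G$ on at most $g$ vertices is the complement of a forest. Under the hypothesis of~(i), $G$ is therefore $\mathcal H$-free, and the hardness of Vertex Cover~\cite{vc2} applies.
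\end{proof}

\section{The Reduction to Vertex Cover}

Throughout this section, let
\[
c=2-\epsilon,\qquad \zeta=\frac{\epsilon}{20000},\qquad \rho=\frac12+\zeta,\qquad \alpha=\frac1\rho\le2-\frac{\epsilon}{10^4}.
\]
A \emph{fractional solution} assigns a distance $x_{uv}=x_{vu}\in[0,1]$ to each pair of vertices. We require the triangle inequality, $x_{uu}=0$, and $x_{uv}=1$ for distinct nonadjacent $u,v$. The \emph{integral} solutions are the partitions into cliques. For a vertex set $S$, let $x(u,S)=\sum_{v\in S}x_{uv}$, and let $x(S)$ be the sum of the distances over the unordered pairs in $S$.

A nonempty clique $S$ is \emph{cheap} if
\[
|\partial S|\le\alpha\Bigl(x(S)+\sum_{e\in\partial S}x_e\Bigr).
\]
If we can keep removing cheap cliques until no vertex is left, then the total cost is at most $\alpha\sum_{e\in E(G)}x_e$. For ratio $2$, the open balls of radius $1/2$ suffice~\cite{vgw}. To do better, we apply the oracle to the vertices near the boundary of such a ball.

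\begin{definition}[Candidates]
For a vertex $u$, let
\[
A_u=\{v: x_{uv}\le1-\rho\},\qquad L_u=\{v:1-\rho<x_{uv}<\rho\}.
\]
Let $I_u$ be what remains of $L_u$ after deleting the oracle's vertex cover of $\overline G[L_u]$. Put
\[
S_u=A_u\cup I_u,\qquad C_u=\{v\in S_u:x_{uv}<0.24\}.
\]
The \emph{candidates} are the sets $S_u$, and the sets $C_u\cup C_v$ with $v\in L_u$.
\end{definition}

The set $I_u$ is a clique, and distinct vertices at distance less than $1$ are adjacent. By the triangle inequality, every candidate is a clique. We test two conditions at each vertex $u$:
\begin{align}
|L_u\setminus I_u|&\le c\cdot x(u,L_u),\label{eq:t1}\\
2x(S_u)&\le2|S_u|\,x(u,S_u)-x(u,S_u)^2.\label{eq:t2}
\end{align}

\begin{proposition}\label{prop:cut}
If a test fails, then we can find a linear inequality with polynomially bounded integer coefficients that is violated by $x$ and satisfied by every integral solution.
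\end{proposition}

\begin{proof}
Keep the sets $L_u,I_u,S_u$ fixed, and let $x^*$ be integral. The vertices of $L_u$ outside the cluster of $u$ form a vertex cover of $\overline G[L_u]$. Hence $x^*(u,L_u)\ge\lceil|L_u\setminus I_u|/c\rceil$, and $x$ violates this if \eqref{eq:t1} fails.

Next, let $k=|S_u|$ and $X^*=x^*(u,S_u)$. The cluster of $u$ contains $k-X^*$ vertices of $S_u$. So, for every integer $j$,
\[
2x^*(S_u)\le k^2-(k-X^*)^2\le2kX^*-(2j+1)X^*+j(j+1),
\]
where the second step uses $(X^*-j)(X^*-j-1)\ge0$. Take $j=\lfloor X\rfloor$ for $X=x(u,S_u)$. Then $(X-j)(X-j-1)\le0$, so $x$ violates the resulting linear inequality if \eqref{eq:t2} fails.
\end{proof}

\begin{lemma}\label{lem:cheap}
If both tests succeed at every vertex, then some candidate is cheap.
\end{lemma}

\begin{proof}
Suppose not. Let $Q_u=\sum_v\max\{0,1-\alpha x_{uv}\}$ and $Q=\max_uQ_u$. For a clique $S$, put $\Psi(S)=|S|^2-\alpha x(S)$. Then
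\[
\sum_{u\in S}Q_u\ge\sum_{u\in S}\sum_{v\in N[u]}(1-\alpha x_{uv})
=\Psi(S)+|\partial S|-\alpha\Bigl(x(S)+\sum_{e\in\partial S}x_e\Bigr).
\]
Therefore every candidate $S$ satisfies
\begin{equation}\label{eq:notcheap}
\Psi(S)<\sum_{u\in S}Q_u\le Q|S|.
\end{equation}

Fix a vertex $u$, and write $k=|S_u|$ and $a=x(u,S_u)/k$. By \eqref{eq:t1}, we have $|I_u|\ge(1-c\rho)|L_u|\ge9998\zeta|L_u|$. Each vertex of $L_u$ contributes at most $2\zeta/\rho\le4\zeta$ to $Q_u$, and vertices outside $A_u\cup L_u$ contribute nothing. This gives the first of the following bounds, and \eqref{eq:t2} gives the second:
\begin{equation}\label{eq:local}
Q_u\le k(1-\alpha a)+\frac{|I_u|}{2000},\qquad
\frac{\Psi(S_u)}{k}\ge k(1-\alpha a)+\frac\alpha2a^2k.
\end{equation}

Call $u$ \emph{heavy} if $Q_u\ge0.999Q$. For a heavy vertex, the first bound gives $0.999Q\le1.0005k$, so $k\ge0.998Q$. From \eqref{eq:notcheap} and \eqref{eq:local},
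\[
\frac\alpha2a^2k<Q-Q_u+\frac{k}{2000}<0.00151k.
\]
Since $\alpha/2\ge0.9999$, we get $a<0.04$. In turn, $Q>k(1-\alpha a)$ gives $k<2Q$. By Markov's inequality, $|C_u|\ge5k/6\ge0.83Q$. Moreover, the average distance from $u$ to $C_u$ is at most $a$.

We claim that if $u$ is heavy, then no $v\in L_u$ is heavy. Otherwise, consider the candidate $C=C_u\cup C_v$. Its two parts are disjoint because $x_{uv}>0.48$, so $|C|\ge1.66Q$. Bound each distance in $C$ by a route through $u$, through $v$, or through both. This gives $x(C)\le0.04|C|^2+\rho|C|^2/4$, and hence
\[
\Psi(C)\ge(1-0.08-0.25)|C|^2>Q|C|,
\]
contradicting \eqref{eq:notcheap}.

Finally, choose $u$ with $Q_u=Q$. No vertex of $I_u$ is heavy. Using $k<2Q$ and \eqref{eq:local},
\[
\sum_{v\in S_u}Q_v\le kQ-\frac{Q|I_u|}{1000}\le k\Bigl(Q-\frac{|I_u|}{2000}\Bigr)\le\Psi(S_u).
\]
This again contradicts \eqref{eq:notcheap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
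We use the round-or-cut method~\cite{cflp}. For each $B\in\{0,\dots,|E(G)|\}$, let $P_B$ be the convex hull of the integral solutions of cost at most $B$. Run the ellipsoid method~\cite{gls} to look for a point of $P_B$, answering a query $x$ as follows.

If $x$ is not a fractional solution of cost at most $B$, return a violated constraint. Otherwise, repeatedly compute the candidates of the remaining graph, run the tests, and remove a cheap candidate. If a test fails, return the inequality of Proposition~\ref{prop:cut}. It is valid for $P_B$, because a partition into cliques restricts to one in every induced subgraph. If no test ever fails, Lemma~\ref{lem:cheap} lets us finish with a solution of cost at most $\alpha B$, and we stop this run.

Each run takes polynomial time, and either finds such a solution or shows that $P_B$ is empty. The latter is impossible for $B=\OPT(G)$. We output the best solution found.
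\end{proof}

\section{Vertex Cover without an induced forest}

A \emph{coloring} in this section is any map from the vertices to $\{0,1\}$, not necessarily proper. The main step is the following.

\begin{lemma}\label{lem:tree}
For every tree $T$ with at least two nodes, there are $\sigma,\gamma>0$ with the following property. Suppose that we are given a $T$-free graph $F$ on $n$ vertices and colorings $\chi_1,\dots,\chi_q$ such that each edge is monochromatic under at most $\sigma q$ of them. Then an independent set of size at least $\gamma n/4$ can be found in time polynomial in $n$ and $q$.
\end{lemma}

We place labeled parallel copies, called \emph{links}, on the monochromatic edges, at equal rates and subject to capacities. If the process gets stuck early, one coloring is proper on many vertices. Otherwise, we map $T$ into $F$ along random links. A chord of a path in the image would have collected links for as long as one of the two end edges of that path. There are too few links for this to happen often.

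\paragraph{Constants.}
Root $T$ anywhere, and let $h$ be its order and $r$ its height. The \emph{depth} of a tree edge is that of its lower end. Put $\xi=1/(2h)$, and let
\[
\mu_k=\xi^{2^k}\quad(2\le k\le r),\qquad \mu_1=1-\sum_{k=2}^r\mu_k\ge\frac12,\qquad \gamma=\xi^{2^{r+1}}.
\]
Since $\mu_2\cdots\mu_k=\xi^{2^{k+1}-4}$, we have
\begin{equation}\label{eq:mu}
\gamma+\sum_{j=k+1}^r\mu_j\le2\xi^{2^{k+1}}\le\frac{\mu_1\cdots\mu_k}{2h}\qquad(1\le k\le r).
\end{equation}
For an integer $\Lambda\ge2$, let $\kappa_s=2\Lambda^{2r-s}$ for $1\le s\le2r$, and let $\kappa=\kappa_1$. Choose first $\Lambda$ large and then $\sigma$ small so that
\begin{equation}\label{eq:sigma}
\frac{2rh^2}{\Lambda}+5h^2\kappa^2\sigma<\frac{\gamma^h}{2}.
\end{equation}
Finally, let $D=nq/\gamma$. All the numbers $\mu_kD$ and $\kappa_sD/q$ are integers.

\begin{definition}[Construction]
Start with no links. Let $d(v)$ be the current number of links at $v$, and $d_i(v)$ the number of those with label $i$. A vertex $v$ is \emph{full} if $d(v)=D$. Otherwise, its \emph{phase} is the least $k$ with $d(v)<(\mu_1+\dots+\mu_k)D$.

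In each round, scan once all pairs $(uv,i)$ such that $uv\in E(F)$ is monochromatic under $\chi_i$. Add a link on $uv$ with label $i$ if neither end is full and
\[
d_i(u),\,d_i(v)<\kappa_sD/q,
\]
where $s$ is the sum of the current phases of $u$ and $v$. Call $s$ the \emph{rank} of this link. Stop after a round in which nothing is added.
\end{definition}

The construction takes polynomial time. At any vertex, a given label occurs on at most $\kappa D/q$ links, and on at most $\kappa_sD/q$ links of rank $s$. From now on, $d$ and $d_i$ denote the final counts.

\begin{lemma}\label{lem:full}
If fewer than $\gamma n$ vertices are not full at the end, then $F$ has an induced copy of $T$.
\end{lemma}

\begin{proof}
A \emph{placement} maps each node of $T$ to a vertex, and each tree edge to a link joining the images of its ends. We generate one at random. Map a starting node to a uniform vertex, and extend along one tree edge at a time. Each link at the current vertex is chosen with probability $1/D$, and we abort with the remaining probability. Every placement has probability $1/(nD^{h-1})$, so we may choose the starting node and the order of extension freely.

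Call a placement \emph{graded} if, for each tree edge of depth $k$, its link was added while the image of the parent was in phase $k$ and the image of the child was in phase at most $k$.

\medskip\noindent\emph{Step 1: the probability of a graded placement is at least $\gamma^h/2$.}
Consider a modified experiment that starts at the root. For a tree edge of depth $k$, it chooses uniformly among the $\mu_kD$ links that the parent's image received in phase $k$. It fails on reaching a vertex that is not full, or on choosing a link that the child's image received after phase $k$.

By induction on $k$, a given node of depth $k$ is reached along a given link, in a given direction, with probability at most $1/(nD\mu_1\cdots\mu_k)$. Indeed, summing the bound for depth $k-1$ over at most $D$ links shows that its parent is at a given vertex with probability at most $1/(n\mu_1\cdots\mu_{k-1})$. At most $(\gamma+\sum_{j>k}\mu_j)nD$ directed links cause failure at this node. By \eqref{eq:mu}, failure there has probability at most $1/(2h)$, and the same holds at the root. So the modified experiment yields a graded placement with probability at least $1/2$. As every $\mu_k\ge\gamma$, no placement is more than $\gamma^{-h}$ times as likely in it as in the original experiment.

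\medskip\noindent\emph{Step 2: three unlikely events.}
We return to the original experiment. Let $\theta(uv,i)$ be the number of links on $uv$ with label $i$. Consider the following events.
\begin{enumerate}[(a)]
\item The link of one tree edge is monochromatic under the label of another tree edge.
\item Some tree edge has a link of label $i$ and rank $s$, and the image $w$ of some node has $d_i(w)\ge\kappa_{s-1}D/q$.
\item Some path of $T$ of length $\ell\ge3$ is mapped to links $e_1,\dots,e_\ell$ leading from $u$ to $v$, where $uv$ is an edge of $F$ that is monochromatic under the label of $e_2$. In addition, $e_1$ or $e_\ell$ was added in the first $\theta(uv,i)+1$ rounds, where $i$ is the label of $e_\ell$.
\end{enumerate}

For (a), fix the two tree edges and place the first one first. It is monochromatic under at most $\sigma q$ labels, which occur on at most $\sigma\kappa D$ links at any vertex. Hence (a) has probability at most $h^2\sigma\kappa$.

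For (b), fix the node and the tree edge, and start at the node. For each $s$, at most $q/\kappa_{s-1}$ labels satisfy the inequality at $w$. At any vertex, they occur on at most $\kappa_sD/\kappa_{s-1}=D/\Lambda$ links of rank $s$. Hence (b) has probability at most $2rh^2/\Lambda$.

For (c), fix a directed path of $T$ and a triple $(u,v,i)$ with $uv\in E(F)$, and write $\theta=\theta(uv,i)$. We count the sequences $e_1,\dots,e_\ell$. If $e_1$ is the early link, choose them starting from $v$. There are at most $\kappa D/q$ choices for $e_\ell$, at most $D$ for each of $e_{\ell-1},\dots,e_3$, and at most $\sigma\kappa D$ for $e_2$. Both ends of $e_1$ are then known, so it is determined by its label and its round, which leaves at most $q(\theta+1)$ choices. The product is $\sigma\kappa^2D^{\ell-1}(\theta+1)$. If $e_\ell$ is the early link, start from $u$ instead. Its label is known, so the count is at most $\sigma\kappa D^{\ell-1}(\theta+1)$. Now
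\[
\sum_{(u,v,i)}\bigl(\theta(uv,i)+1\bigr)\le nd_{\max}+n^2q\le2nD,
\]
where $d_{\max}=\max_vd(v)\le D$. Each sequence has probability at most $1/(nD^\ell)$. Summing over the paths, (c) has probability at most $4h^2\sigma\kappa^2$.

By \eqref{eq:sigma} and Step~1, some graded placement avoids all three events.

\medskip\noindent\emph{Step 3: this placement is an induced copy of $T$.}
Every coloring makes some edge of an odd closed walk monochromatic. Since $h\sigma<1$, the graph $F$ has no odd closed walk of length at most $h$.

Take two nodes at distance $\ell\ge2$ in $T$. Let $u,v$ be their images, and $e_1,\dots,e_\ell$ the links leading from $u$ to $v$. We must show that $u$ and $v$ are distinct and nonadjacent. As (a) does not occur, under the label of any $e_j$, exactly one step of this walk is monochromatic.

If $\ell$ is even, then $u$ and $v$ get different colors under these labels, so they are distinct. They are nonadjacent because there is no short odd closed walk.

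If $\ell$ is odd, then $u\ne v$ for the same reason. Suppose that $uv\in E(F)$. This edge is monochromatic under the label of every $e_j$. The two nodes have different depths, so we may assume that the node of $v$ is deeper, at depth $k$. The tree edge of $e_\ell$ then has depth $k$, and that of $e_1$ has depth at most $k-1$. Let $i$ be the label of $e_\ell$, and let $k'$ be the phase of $v$ when $e_\ell$ was added. Since the placement is graded, $e_\ell$ has rank $s=k+k'$, and $u$ was in phase at most $k-1$ when $e_1$ was added.

Consider any round earlier than the rounds of both $e_1$ and $e_\ell$. Throughout it, $u$ and $v$ were not full, and their phases summed to at most $s-1$. The capacity for $(uv,i)$ was thus at least $\kappa_{s-1}D/q$, which exceeds $d_i(u)$ and $d_i(v)$ because (b) does not occur. So $uv$ received a link with label $i$ in every such round. Hence (c) occurs, a contradiction.
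\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
By Lemma~\ref{lem:full}, at least $\gamma n$ vertices are not full. Each of them has $d_i(v)<2D/q$ for at least half of the labels $i$. So, for some $i$, there is a set $W$ of at least $\gamma n/2$ vertices that are not full and satisfy $d_i(v)<2D/q$. Every $\kappa_s$ is at least $2$, and the last round added nothing. Therefore $\chi_i$ is proper on $F[W]$, and we return its larger color class in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Every forest is an induced subgraph of a tree with at least two nodes, so we may assume that $T$ is such a tree. Take $\sigma,\gamma$ from Lemma~\ref{lem:tree}, and let $\eta=\sigma^2/36$. By the theorem of Nemhauser and Trotter~\cite{nt}, it suffices to treat an induced subgraph $F$ of the input with $\tau(F)\ge n/2$, where $n=|V(F)|\ge2$.

We return the complement of the larger of the two independent sets found below. If $\tau(F)>(1/2+\eta)n$, then any vertex cover has ratio at most $2/(1+2\eta)$. Otherwise, we show that one of the two sets has size at least $\beta n$, where $\beta=\min\{\eta,\gamma/8\}$. The ratio is then at most $2-2\beta$.

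Solve the standard semidefinite relaxation of Vertex Cover; the slack in the constants below absorbs numerical error. It has unit vectors $z_0$ and $z_v$ for $v\in V(F)$. With $a_v=\langle z_0,z_v\rangle$, it minimizes $\sum_v(1+a_v)/2$ subject to
\[
\langle z_u,z_v\rangle=a_u+a_v-1\qquad\text{for all }uv\in E(F).
\]
Thus $\sum_va_v\le2\eta n$, and $a_u+a_v\ge0$ on every edge. The first independent set is $\{v:a_v<-\eta\}$. If it has fewer than $\eta n$ vertices, then $\sum_v\max\{0,a_v\}\le4\eta n$, so $U=\{v:a_v\le8\eta\}$ has at least $n/2$ vertices.

Every edge of $F[U]$ has $\langle z_u,z_v\rangle\le-1+16\eta$. A random hyperplane~\cite{gw} leaves it monochromatic with probability at most
\[
\frac{\arccos(1-16\eta)}{\pi}\le\sqrt{8\eta}<\frac\sigma2 .
\]
By derandomized hyperplane rounding~\cite{mr}, for given edge weights we can find a coloring whose monochromatic edges carry at most a $\sigma/2$ fraction of the weight. Start with unit weights, and do this $q=\lceil12\sigma^{-1}\ln n\rceil$ times, each time doubling the weights of the monochromatic edges. The final total weight is at most $n^2e^{\sigma q/2}\le2^{\sigma q}$. Hence no edge is monochromatic more than $\sigma q$ times. Lemma~\ref{lem:tree}, applied to $F[U]$, gives the second independent set, of size at least $\gamma|U|/4\ge\gamma n/8$.
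\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $T$ be a forest with $\overline T\in\mathcal H$. If $G$ is $\mathcal H$-free, then all induced subgraphs of $\overline G$ are $T$-free. Theorem~\ref{thm:forest} thus provides the oracle for Theorem~\ref{thm:converse}.
\end{proof}

\section{Further consequences and discussion}

\subsection{Other classes and lower-order terms}

Let $\mathcal G$ be any class closed under taking induced subgraphs and adding universal vertices. By Proposition~\ref{prop:cx} and Theorem~\ref{thm:converse}, Cluster Deletion on $\mathcal G$ has a constant approximation ratio below $2$ if and only if Vertex Cover on the complements of these graphs has one. The two best ratios fall short of $2$ by the same amount, up to a constant factor.

\begin{proof}[Proof of Corollary~\ref{cor:second}]
Vertex Cover has randomized approximations with ratio $2-\Omega(1/\sqrt{\log n})$ in general~\cite{karakostas}, and with ratio $2-\Omega(\log\log\Delta/\log\Delta)$ for maximum degree $\Delta$~\cite{halperin}. After repetition to make failure unlikely, they serve as oracles in Theorem~\ref{thm:converse}.

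For the lower bound, Austrin et al.~\cite{aks} give a randomized reduction from Unique Games to approximating Vertex Cover within $2-O(\log\log\Delta/\log\Delta)$ on graphs of maximum degree $\Delta$. Combine it with~\cite{ugt}, and apply Proposition~\ref{prop:cx} with $t=n^3$. No vertex of the resulting graph has more than $\Delta$ non-neighbors.
\end{proof}

\subsection{Hardness for bounded degree}

A \emph{unique game} is a bipartite multigraph whose vertices are \emph{variables} and whose edges are \emph{constraints}. A constraint $e=ab$ carries a permutation $\pi_e$ of $[R]=\{1,\dots,R\}$, and a labeling $\lambda$ satisfies it if $\pi_e(\lambda(a))=\lambda(b)$. The \emph{value} is the largest fraction of constraints satisfied by a labeling. By~\cite{ugt}, for every small $\delta>0$ there is $R$ for which it is NP-hard to distinguish value at least $1-\delta$ from value at most $\delta$.

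We replace the single clique of universal vertices by one clique of constant size per variable. These cliques compete for shared items, as in hardness proofs for covering problems~\cite{feige}. The analysis through intersecting families follows Dinur and Safra~\cite{ds} and Khot and Regev~\cite{kr}.

Let $\nu_p$ be the distribution on subsets of $[R]$ that includes each element independently with probability~$p$. The \emph{total influence} of a family $\mathcal A$ at $p$ is the expected number of elements whose toggling changes membership in $\mathcal A$. We use two standard facts; see~\cite{ds}.
\begin{itemize}
\item (Russo's formula.) If $\mathcal A$ is closed upward, its total influence at $p$ is $\frac{d}{dp}\nu_p(\mathcal A)$.
\item (Friedgut~\cite{friedgut}.) For every $\eta>0$ there is $j=j(\eta)\ge1$ such that the following holds. If $p\in[1/4,1/2]$ and $\mathcal A$ has total influence at most $\eta^{-2}$ at $p$, then $\mathcal A$ differs in $\nu_p$-measure at most $\eta$ from a family that depends on at most $j$ coordinates.
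\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(i)]
Let $\eta\le1/4$ be the reciprocal of a large integer, let $j=j(\eta)$, and let $\delta=\eta/(3j^2)$.

\medskip\noindent\emph{Preprocessing.}
We first bound the degrees of the game in the usual way~\cite{moshkovitz}. A variable $b$ with $k$ constraints is replaced by $k$ copies. Connect its constraints to its copies by a $d$-regular bipartite expander with normalized second singular value at most $\delta$, where $d=d(\delta)$~\cite{hlw}. Each expander edge gives a copy of that constraint on that copy of $b$. Do this for all variables on one side.

The value does not decrease. To bound its increase, fix a labeling. Let $p_\ell$ be the fraction of the old constraints at $b$ that demand label $\ell$, and $q_\ell$ the fraction of copies with label $\ell$. By the mixing lemma, the fraction of their new constraints satisfied is at most $\sum_\ell(p_\ell q_\ell+\delta\sqrt{p_\ell q_\ell})\le\max_\ell p_\ell+\delta$. So the value grows by at most $\delta$. Repeating the operation on the other side makes all degrees at most $d^2$.

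Next, replace each variable by $1/\eta$ copies, and each constraint by one constraint for every pair of copies of its ends. This preserves the value. Now the value is at least $1-\delta$ or at most $3\delta$, and the degrees are at most $d'=d^2/\eta$. At most an $\eta$ fraction of the constraints at a variable go to any one neighbor.

\medskip\noindent\emph{Construction.}
For a constraint $e=ab$, draw a pair of sets $(S_a,S_b)$ as follows. Choose $p$ uniformly from $[1/2-\eta,1/2]$. Independently for each $\ell\in[R]$, do exactly one of three things: put $\ell$ in $S_a$, put $\pi_e(\ell)$ in $S_b$, or do nothing, with probabilities $p$, $p$, and $1-2p$. All outcomes have rational probabilities. The distribution is therefore uniform on a list of $Z$ pairs, with repetitions, for a constant $Z$.

Create one vertex, an \emph{item}, for each entry of this list, and call $a$ and $b$ its \emph{owners}. Two items are adjacent if they have a common owner for which their sets intersect. For each variable $a$, add a clique $U_a$ of $t=d'Z/\eta$ vertices, adjacent to all items owned by $a$. The maximum degree is at most the constant $2t+2d'Z$. If there are $n$ items, then $2tn$ edges join items to these cliques, and at most $\eta tn$ edges join two items.

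\medskip\noindent\emph{Completeness.}
Let $\lambda$ satisfy a $1-\delta$ fraction of the constraints. Put an item in the cluster of $U_a$ if $\lambda(a)\in S_a$, choosing either owner if both qualify, and leave the other items alone. These clusters are cliques. For a satisfied constraint, the fraction of items placed is the mean of $2p$, namely $1-\eta$. The cost is at most
\[
2tn-(1-\eta-\delta)tn+\eta tn\le(1+3\eta)tn.
\]

\medskip\noindent\emph{Soundness.}
Suppose that the value is at most $3\delta$. The vertices of $U_a$ have equal closed neighborhoods, so some optimal solution splits no $U_a$~\cite[Proposition~2.2]{cx}. Distinct cliques $U_a$ lie in distinct clusters. Say that $a$ \emph{takes} the items in the cluster of $U_a$.

Let $\mathcal A_a$ be the upward closure of the sets that occur as $S_a$ on two items taken by $a$ whose other owners differ. Any two such sets, equal or not, occur on adjacent items whose only common owner is $a$. Hence $\mathcal A_a$ is intersecting, and $\nu_p(\mathcal A_a)\le\nu_{1/2}(\mathcal A_a)\le1/2$ for $p\le1/2$.

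If $S\notin\mathcal A_a$, then all items with $S_a=S$ taken by $a$ have the same other owner. They are at most an $\eta$ fraction of the items owned by $a$ with $S_a=S$, since every constraint at $a$ has equally many of those. So at most $2\eta n$ items in total are taken by an owner $a$ with $S_a\notin\mathcal A_a$.

Call $a$ \emph{bad} for $p$ if $\mathcal A_a$ has total influence above $\eta^{-2}$ at $p$. By Russo's formula, each variable is bad with probability at most $\eta$ over the choice of $p$. Fix $p$. For each variable $a$ that is not bad, take a family $\mathcal J_a$ from Friedgut's theorem, depending on a set $J_a$ of at most $j$ coordinates. Labeling $a$ by a random element of $J_a$ shows that at most a $3\delta j^2=\eta$ fraction of the constraints $e=ab$ have no bad end and satisfy $\pi_e(J_a)\cap J_b\ne\emptyset$.

For every other constraint with no bad end, the events $S_a\in\mathcal J_a$ and $S_b\in\mathcal J_b$ are independent given $p$. Each has probability at most $1/2+\eta$. Therefore
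\[
\Pr[S_a\in\mathcal A_a\text{ or }S_b\in\mathcal A_b\mid p]\le1-(1/2-\eta)^2+2\eta\le3/4+3\eta.
\]
Average over $p$ and the constraints, and add the three exceptional contributions $2\eta$, $2\eta$, and $\eta$. At most $(3/4+8\eta)n$ items are taken, so the cost is at least $(5/4-8\eta)tn$. The ratio of the two bounds tends to $5/4$ as $\eta\to0$.
\end{proof}

\subsection{A $3/2$-approximation for bounded clique number}

We combine two known roundings. The first samples clusters in the manner of Kleinberg and Tardos~\cite{kt}, as in~\cite{clusterlp}. The second is the Repulsion procedure of Cao and Xu~\cite{repulsion}. What we add is a nonlinear charge for Repulsion, under which the two guarantees complement each other exactly.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(ii)]
Consider the cluster LP of~\cite{clusterlp} restricted to cliques. It has a variable $z_S\ge0$ for each nonempty clique $S$, and requires $\sum_{S\ni u}z_S=1$ for each vertex $u$. It minimizes $\sum_{e\in E(G)}x_e$, where $x_{uv}=1-\sum_{S\ni u,v}z_S$. Its size is polynomial, and its value is at most $\OPT(G)$.

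For the first solution, repeatedly draw a clique with probability proportional to $z_S$, and make its unclustered vertices a cluster. The cliques meeting an edge $e$ have total weight $1+x_e$, and those containing exactly one end have weight $2x_e$. The expected cost is thus $\sum_e2x_e/(1+x_e)$. The method of conditional expectations achieves this bound deterministically.

For the second solution, let $b(x)=6x^2/(1+x)$. This function is nonnegative, increasing, and convex on $[0,1]$, with $b(1/2)=1$. If $uvw$ is an induced path, then no clique contains both its edges, so $x_{uv}+x_{vw}\ge1$ and $b(x_{uv})+b(x_{vw})\ge2$. The edges of $\partial N[u]$ are exactly the edges $vw$ for which $uvw$ is an induced path. Hence, in every induced subgraph of $G$,
\[
\sum_u\sum_{e\in\partial N[u]}\bigl(1-b(x_e)\bigr)=\sum_{uvw}\bigl(2-b(x_{uv})-b(x_{vw})\bigr)\le0,
\]
where the second sum counts each induced path once. Universal vertices contribute nothing. So, unless the subgraph is complete, some non-universal vertex $u$ has $|\partial N[u]|\le\sum_{e\in\partial N[u]}b(x_e)$. Delete $\partial N[u]$ and recurse on both sides. The total cost is at most $\sum_eb(x_e)$.

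The better of the two solutions costs at most
\[
\frac34\sum_e\frac{2x_e}{1+x_e}+\frac14\sum_e\frac{6x_e^2}{1+x_e}=\frac32\sum_ex_e\le\frac32\OPT(G).\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} identifies the classes on which the threshold is $2$, but not the threshold on the others, and our $\delta(\mathcal H)$ is very small. For large bounded clique number, it remains open where in $[5/4,3/2]$ the limiting threshold lies.

\end{document}
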